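\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\Qb{\overline{\mathbf Q}}
\def\B{{\mathcal B}}
\def\g{{\mathfrak g}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Lie{\mathrm{Lie}}
\def\GL{\mathrm{GL}}
\def\TORS{\mathrm{TORS}}
\def\Fr{\mathrm{Fr}}
\def\rec{\mathrm{rec}}
\def\rk{\mathrm{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Torsion of abelian varieties and Weil primes]
{Torsion of abelian varieties, Weil primes and cyclotomic subextensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Throughout, $K\subset\C$ is a finitely generated extension of $\Q$. As in \cite{Z}, its algebraic closure in $\C$ is $K(a)$ and its absolute Galois group is $G(K)$. The fields $K(\ell)\subset K(c)\subset K(ab)$ are the $\ell$-power cyclotomic extension, the full cyclotomic extension and the maximal abelian extension of $K$. The cyclotomic character $\chi=(\chi_\ell):G(K)\to\hat\Z^*$ has open image. The letter $L$ always stands for a \emph{Galois} extension of $K$ in $K(a)$, finite or infinite. We denote torsion subgroups by $\TORS$. For a set $Q$ of primes, $\TORS_Q$ is the sum of the $\ell$-primary parts with $\ell\in Q$.

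Let $X$ be an abelian variety of dimension $g\ge1$ over $K$. The center $F$ of $\End^0(X)=\End_K(X)\otimes\Q$ is a product of totally real fields and CM-fields. Let $\Sigma$ be the set of $\Q$-algebra homomorphisms $F\to\C$ and $E$ the compositum of their images. The group $\Gamma=\Gal(E/\Q)$ acts on $\Sigma$, and complex conjugation is central in $\Gamma$. Let $n_\sigma$ be the multiplicity of $\sigma\in\Sigma$ in $\Lie(X)\otimes_K\C$. Then $r_\sigma=n_\sigma+n_{\bar\sigma}$ is its multiplicity in $H_1(X(\C),\C)$; it is positive and constant on $\Gamma$-orbits.

Bogomolov showed that $\TORS(X(L))$ is finite when $[L\cap K(ab):K]<\infty$ (see \cite[Section 6]{Z}). The Main Theorem of Zarhin \cite{Z} replaces $K(ab)$ by $K(c)$ under a hypothesis (H). It asks that $X$ have a place of potentially purely multiplicative reduction, or that $K$ contain no CM-field, or that the Hodge group be semisimple, or that $(X,F)$ be of Weil type. Each alternative implies $n_\sigma=n_{\bar\sigma}$ for all $\sigma$, and the last remark of \cite[Section 3]{Z} notes that this is enough. For totally real $F$ he had proved earlier that infinite torsion forces $L$ to contain infinitely many roots of unity \cite{ZDuke}. Recently Steklov \cite{St} bounded the torsion in terms of the exponent of $\Gal(L\cap K(ab)/K)$. For related questions on torsion fields see \cite{Lo}, \cite{ADW}.

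We drop (H) altogether. For every $X$ we find the exact set of primes at which Zarhin's conclusion holds, and the exact order of growth of the torsion at these primes.

\begin{defn}
A subset $S\subset\Sigma$ is \emph{balanced} if $\sum_{\sigma\in S}n_{\tau\sigma}$ is independent of $\tau\in\Gamma$. A prime $\ell$ is a \emph{Weil prime} of $X$ if all orbits in $\Sigma$ of a decomposition group $\Gamma_\ell\subset\Gamma$ at $\ell$ are balanced. The choice of $\Gamma_\ell$ does not matter. Let $P=P(X)$ be the set of Weil primes and $\theta=\theta(X)$ its density. We call $X$ \emph{balanced} if $n_\sigma=n_{\bar\sigma}$ for all $\sigma$.
\end{defn}

\begin{rem}
The density exists by Chebotarev's theorem. It is positive, because a subset stable under complex conjugation is balanced. The variety $X$ is balanced if and only if all one-element subsets are balanced, and then every prime is a Weil prime. Otherwise no prime that splits completely in $E$ is a Weil prime. For CM varieties, balanced sets are those of Pohlmann's description of Hodge classes \cite{Po}.
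\end{rem}

Let $\kappa=\kappa(X/K)$ be the least integer such that every abelian variety $K$-isogenous to $X$ has a $K$-isogeny to $X$ of degree at most $\kappa$. It exists by Faltings' finiteness theorems; see \cite{Fa}, \cite{GR2} for finitely generated $K$. If $K$ is a number field, $\kappa$ is bounded by an explicit polynomial, depending only on $g$, in $[K:\Q]$ and $\max(1,h(X))$, where $h(X)$ is the Faltings height \cite[Th\'eor\`eme 1.4]{GR1}.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be any $g$-dimensional abelian variety over $K$.
\begin{enumerate}
\item Let $Q$ be a set of primes. The group $\TORS_Q(X(L))$ is finite for every $L$ with $[L\cap K(c):K]<\infty$ if and only if $Q\subset P$. In particular, $\TORS(X(L))$ is finite for every such $L$ if and only if $X$ is balanced.
\item For $D\ge3$,
$$\max_{[L\cap K(c):K]\le D}\#\TORS_P(X(L))\ \asymp\ \bigl(D(\log\log D)^{\theta}\bigr)^{2g},$$
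where both implied constants depend only on $X$ and $K$.
\item If $\Delta=[L\cap\Q(c):\Q]$ is finite, then
$$\#\TORS_P(X(L))\le\kappa^{2g-1}\bigl(c(g)\,\Delta\log\log3\Delta\bigr)^{2g},$$
where $c(g)$ is effective and depends only on $g$.
\end{enumerate}
\end{thm}

\begin{rem}
Under (H) the largest order of the whole torsion subgroup is thus $\asymp(D\log\log D)^{2g}$. For a case outside (H), take a sixfold with $F=\Q(\mu_7)$ and multiplicities $0,1,2$ at the three embeddings above a given embedding of $\Q(\sqrt{-7})$; such varieties exist by \cite{Sh}. Here $P$ consists of the primes $\ell\not\equiv1\pmod7$, and $\theta=5/6$. We do not remove $\kappa$ from (3). Already for $L=K=\Q$, that would be the uniform boundedness conjecture over $\Q$.
\end{rem}

Zarhin derives his Main Theorem from a finer statement \cite[Theorem 0.5]{Z}. Under (H), if the $\ell$-primary torsion of $X(L)$ is infinite and $\ell$ is odd, then $[K(\ell):L\cap K(\ell)]$ divides an integer $N(g)$; there is a similar assertion modulo $\ell$. We determine the best such integer, both for each $X$ and for each $g$.

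Fix an integral affine scheme $\B$, smooth and of finite type over $\Z$, with function field $K$, over which $X$ extends to an abelian scheme. For a closed point $x\in\B$, let $q_x$ be the order of its residue field. Let $\Phi_{x,\sigma}\subset\Qb^*$ be the group generated by the eigenvalues of Frobenius at $x$ on the $\sigma$-component of the Tate module (see Section 1).

\begin{thm}\label{const}
Let $X$ be balanced. Then there is a least positive integer $N(X)$ such that $q_x^{N(X)}\in\Phi_{x,\sigma}$ for all $x$ and $\sigma$. Moreover:
\begin{enumerate}
\item Let $m$ be one of the degrees
\begin{itemize}
\item $[K(\ell):L\cap K(\ell)]$, where $X(L)$ has infinite $\ell$-primary torsion;
\item $[K(\mu_\ell):L\cap K(\mu_\ell)]$, where $\ell>\kappa$ and $X(L)$ has a point of order $\ell$.
\end{itemize}
Then $m$ divides $N(X)$, and $\varphi(m)\le g$.
\item The least common multiple of the degrees of the first kind is $N(X)$.
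\item If $g\ge2$, every $m$ with $\varphi(m)\le g$ is a degree of the first kind, with $\ell$ odd, for some $g$-dimensional abelian variety over a real number field.
\end{enumerate}
Hence the smallest possible $N(g)$ is $\mathrm{lcm}\{m:\varphi(m)\le g\}$ for all $g\ge2$.
\end{thm}

So the best values are $N(2)=N(3)=12$ and $N(4)=N(5)=120$. We also obtain a converse to the theorem of \cite{ZDuke}.

\begin{cor}\label{roots}
The following conditions are equivalent.
\begin{enumerate}
\item Every $L$ with infinite $\TORS(X(L))$ contains infinitely many roots of unity.
\item $X$ is balanced and $N(X)=1$.
\end{enumerate}
If all endomorphisms of $X$ are defined over $K$, they hold if and only if $F$ is a product of totally real fields.
\end{cor}

The Main Theorem is proved in Section 3, and Theorem \ref{const} with its corollary in Sections 4 and 5. In Section 6 we treat the torsion at all primes and find the optimal exponent in Bogomolov's theorem for every $X$.

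\section{Main construction}

Let $\Qb$ be the algebraic closure of $\Q$ in $\C$. For each prime $\ell$ choose an embedding $\Qb\hookrightarrow\Qb_\ell$; everything below holds for every choice. Let $\Gamma_\ell$ be the corresponding decomposition group and $v_\ell$ the valuation with $v_\ell(\ell)=1$. For every real $s$, the units $\alpha\in\Qb_\ell$ with $v_\ell(\alpha-1)\ge s$ form a group, and so do those with $v_\ell(\alpha-1)>s$.

Let $T_\ell$ be the Tate module of $X$, let $V_\ell=T_\ell\otimes\Q_\ell$, and let $\rho_\ell$ be the Galois action. By Faltings \cite{Fa}, $V_\ell$ is semisimple with commutant $\End^0(X)\otimes\Q_\ell$. The action of $F$ gives a Galois-stable splitting
$$V_\ell\otimes\Qb_\ell=\bigoplus_{\sigma\in\Sigma}V_{\sigma,\ell},\qquad\dim V_{\sigma,\ell}=r_\sigma.$$
The Rosati involution induces complex conjugation on $F$, so a polarization gives
\begin{equation}\label{dual}
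V_{\bar\sigma,\ell}\cong V_{\sigma,\ell}^*\otimes\chi_\ell.
\end{equation}

Let $S\subset\Sigma$ be non-empty and $\Gamma_\ell$-stable. The sum of the $V_{\sigma,\ell}$ with $\sigma\in S$ descends to a Galois submodule $V_{S,\ell}\subset V_\ell$. Let $K_{S,\ell}$ be the Galois extension of $K$ cut out by it. The group $X(K_{S,\ell})$ contains $V_{S,\ell}/(V_{S,\ell}\cap T_\ell)$, so its $\ell$-primary torsion is infinite.

For a closed point $x\in\B$ with $\ell\nmid q_x$, let $\Fr_x\in G(K)$ be any lift of an arithmetic Frobenius element of $\pi_1(\B[1/\ell])$ at $x$. By Chebotarev's theorem these elements have dense image in $\pi_1(\B[1/\ell])$. We have $\chi_\ell(\Fr_x)=q_x$. The characteristic polynomial of $\Fr_x$ on $V_{\sigma,\ell}$ has coefficients in $\sigma(F)$, and depends neither on $\ell$ nor on the embedding. This follows from the fact that endomorphisms of the reduction at $x$ have rational traces independent of $\ell$; cf.\ \cite[Chapter II]{Ri}. Its roots have absolute value $q_x^{1/2}$, and by definition they generate $\Phi_{x,\sigma}$.

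All our upper bounds come from the next lemma. Turning a Galois-stable subgroup into an endomorphism is Tate's device; its use together with isogeny estimates is due to Masser and W\"ustholz \cite{MW}.

\begin{lem}\label{key}
Let $W\subset X(L)$ be a finite $G(K)$-stable subgroup. There are a positive integer $b\le\kappa$ and rational numbers $s_{\sigma,\ell}$, constant on each $\Gamma_\ell$-orbit, such that for every $\ell$:
\begin{enumerate}
\item $\sum_\sigma r_\sigma s_{\sigma,\ell}=v_\ell(\#W)-(2g-1)v_\ell(b)$;
\item every eigenvalue $\alpha$ of every $h\in G(L)$ on $V_{\sigma,\ell}$ satisfies $v_\ell(\alpha-1)\ge s_{\sigma,\ell}$.
\end{enumerate}
In particular,
\begin{equation}\label{size}
\#W\le\kappa^{2g-1}\prod_{\ell\mid\#W}\ell^{\sum_\sigma r_\sigma s_{\sigma,\ell}}.
\end{equation}
\end{lem}

\begin{proof}
Compose $X\to X/W$ with a $K$-isogeny $X/W\to X$ of degree $b\le\kappa$. This gives $\phi\in\End_K(X)$ whose kernel contains $W$ with index $b$. Put
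$$s_{\sigma,\ell}=\frac{v_\ell(\det(\phi\mid V_{\sigma,\ell}))}{r_\sigma}-v_\ell(b).$$
Along a $\Gamma_\ell$-orbit these determinants are conjugate over $\Q_\ell$, so $s_{\sigma,\ell}$ is constant. Since $\det(\phi\mid V_\ell)=\deg\phi=b\,\#W$, the first assertion holds, and \eqref{size} follows from it.

Let $h\in G(L)$. Since $b\ker\phi\subset W$, the operator $b(h-1)$ kills $\ker\phi$, whose $\ell$-primary part is $\phi^{-1}T_\ell/T_\ell$. Hence $b(\rho_\ell(h)-1)\phi^{-1}$ preserves $T_\ell$ and has integral eigenvalues.

The $\alpha$-eigenspace of $h$ in $V_{\sigma,\ell}$ is a non-zero module over $\End^0(X)\otimes_{F,\sigma}\Qb_\ell$. This is a full matrix algebra, so \emph{every} eigenvalue $\beta$ of $\phi$ on $V_{\sigma,\ell}$ occurs on that eigenspace. Therefore $b(\alpha-1)/\beta$ is integral, that is, $v_\ell(\alpha-1)\ge v_\ell(\beta)-v_\ell(b)$. Averaging over $\beta$ gives the second assertion.
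\end{proof}

\section{Determinants and balanced sets}

Following \cite{Ri} and \cite{Z}, we consider the characters
$$\delta_{\sigma,\ell}=\det V_{\sigma,\ell}:G(K)\to\Qb_\ell^*.$$
We study them by specialization. Put $k_0=K\cap\Qb$, so that $\B_\Q$ is a geometrically connected variety over $k_0$. Let $\xi$ be any closed point of $\B_\Q$. Embed its residue field over $k_0$ into a number field $k\subset\Qb$ which is Galois over $\Q$ and contains $E$. Let $Y$ be the resulting abelian variety over $k$.

The algebra $F$ acts on $Y$ up to isogeny. The multiplicities on $\Lie(Y)$ are again the $n_\sigma$, because $\B_\Q\times_{k_0}\C$ is connected. The map $G(K)\to\pi_1(\B_\Q)$ is surjective, and $\xi$ gives a map $G(k)\to\pi_1(\B_\Q)$. So we may identify the torsion of $Y$ with that of $X$, compatibly with $\End_K(X)$, in such a way that:
\begin{quote}
$(*)$ each element of $G(k)$ acts on all torsion points and all roots of unity as some element of $G(K)$ does.
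\end{quote}

For $\tau\in\Gal(k/\Q)$ let $j_\tau:k\otimes\Q_\ell\to\Qb_\ell$ be the $\Q_\ell$-linear extension of $\tau^{-1}$. These maps are linearly independent over $\Qb_\ell$. For $u\in(O_k\otimes\Z_\ell)^*$ put
$$\psi_\sigma(u)=\prod_\tau j_\tau(u)^{n_{\tau\sigma}}.$$
Normalize the reciprocity map of $k$ so that $\chi_\ell(\rec(u))=\prod_\tau j_\tau(u_\ell)$ for $u=(u_\ell)\in(O_k\otimes\hat\Z)^*$. The following fact is standard.

\begin{lem}\label{hecke}
There are open subgroups $U_\ell\subset(O_k\otimes\Z_\ell)^*$, with equality for almost all $\ell$, such that $\delta_{\sigma,\ell}(\rec(u))=\psi_\sigma(u_\ell)$ for all $\sigma$, all $\ell$ and all $u\in U:=\prod_\ell U_\ell$.
\end{lem}

\begin{proof}
The Hodge--Tate decomposition of $V_\ell(Y)$ is compatible with endomorphisms, and its part of weight one is given by $\Lie(Y)$. Hence $\delta_{\sigma,\ell}$ is Hodge--Tate on $G(k)$. Its weight at $j_\tau$ is the multiplicity of $\sigma$ in $\Lie(Y)\otimes_{k,\tau^{-1}}\Qb$, which is $n_{\tau\sigma}$. By Tate's theorem it is locally algebraic with these exponents, so it comes from an algebraic Hecke character (\cite[Chapter III]{Se1}, \cite[Chapter I]{Ri}). The values at Frobenius elements show that this Hecke character does not depend on $\ell$. Take for $U$ the units congruent to $1$ modulo the conductors of these finitely many Hecke characters.
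\end{proof}

\begin{lem}\label{rel}
Let $a_\sigma$ and $d$ be integers with $\sum_\sigma a_\sigma n_{\tau\sigma}=d$ for all $\tau\in\Gamma$. Then the values of $\epsilon=\chi_\ell^{-d}\prod_\sigma\delta_{\sigma,\ell}^{a_\sigma}$ on $G(K)$ are roots of unity in $E$.
\end{lem}

\begin{proof}
Let $x$ be a closed point of $\B[1/\ell]$. Since $\B$ is smooth over $\Z$, we can choose $\xi$ with $x$ in its closure. By Lemma \ref{hecke}, $\epsilon$ is trivial on $\rec(U)$, which has finite index in the abelianization of $G(k)$. So $\epsilon$ has finite order on $G(k)$. A Frobenius element of $G(k)$ at a place above $x$ acts as a conjugate of a positive power of $\Fr_x$. Hence $\epsilon(\Fr_x)$ is a root of unity, and it lies in $E$. The lemma follows by density.
\end{proof}

Let $S\ne\emptyset$ be balanced and put $d=\sum_{\sigma\in S}n_\sigma$. Then $2d=\sum_{\sigma\in S}r_\sigma$, so $1\le d\le g$. If $w$ is the number of roots of unity in $E$, Lemma \ref{rel} gives
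\begin{equation}\label{weil}
\chi_\ell^{dw}=\prod_{\sigma\in S}\delta_{\sigma,\ell}^{w}.
\end{equation}
Since $[E:\Q]\le(2g)!$, the integer $dw$ divides an effective integer $M=M(g)$. Relation \eqref{weil} replaces the Weil classes of \cite{Z}. In the opposite direction we need the following.

\begin{lem}\label{hom}
Let $S\ne\emptyset$ be $\Gamma_\ell$-stable and $G=\Gal(K_{S,\ell}/K)$. Every continuous homomorphism $f:G\to\Q_\ell$ is a $\Qb_\ell$-linear combination of the $\log\delta_{\sigma,\ell}$ with $\sigma\in S$.
\end{lem}

\begin{proof}
Let $\g\subset\End(V_{S,\ell})$ be the Lie algebra of the compact $\ell$-adic Lie group $G$. As $V_{S,\ell}$ is semisimple, so is the $G$-module $\End(V_{S,\ell})$. Thus $\g=\g^G\oplus\g'$, where $\g'$ is a sum of non-trivial simple modules. The differential of $f$ is an invariant linear form. So is the differential of $\log\delta_{\sigma,\ell}$, which is the trace on $V_{\sigma,\ell}$. All these forms vanish on $\g'$.

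An element of $\g^G$ commutes with $G$ and with $\End^0(X)$. By Faltings' theorem it comes from $F\otimes\Q_\ell$, so it is a scalar on each $V_{\sigma,\ell}$. Hence the traces have no common non-trivial zero on $\g^G\otimes\Qb_\ell$, and they span its dual. So for suitable $c_\sigma$ the homomorphism $f-\sum c_\sigma\log\delta_{\sigma,\ell}$ has zero differential. Its image is then a finite subgroup of $\Qb_\ell$, hence zero.
\end{proof}

\section{Proof of the Main Theorem}

Put $\Pi(y)=\prod_{\ell\in P,\ \ell\le y}(1-1/\ell)^{-1}$. Mertens' theorem and its version for Chebotarev sets give, for $y\ge\log3$,
\begin{equation}\label{mertens}
\Pi(y)\ll\log y,\qquad\Pi(y)\asymp(\log y)^\theta.
\end{equation}
The first implied constant is absolute; the others depend on $X$.

\subsection{The upper bounds}\label{upper}
Assume that
$$\Delta=[\hat\Z^*:\chi(G(L))]=[K\cap\Q(c):\Q]\cdot[L\cap K(c):K]$$
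is finite. Put $\Delta_\ell=[\Z_\ell^*:\chi_\ell(G(L))]$. Since $\chi(G(L))$ lies in the product of its projections, $\prod_\ell\Delta_\ell\le\Delta$.

Apply Lemma \ref{key} to $W=X(L)[n]$, where all prime factors of $n$ are in $P$. Fix $\ell\mid\#W$. Let $s^-$ and $s^+$ be the smallest and the largest of the $s_{\sigma,\ell}$, and let
$$\bar s=\frac1{2g}\sum_\sigma r_\sigma s_{\sigma,\ell}\in\frac1{2g}\Z$$
be their weighted mean. For $h\in G(L)$ we have
\begin{equation}\label{two}
v_\ell(\chi_\ell(h)-1)\ge s^-,\qquad v_\ell(\chi_\ell(h)^M-1)\ge s^+.
\end{equation}
The first inequality holds because, by \eqref{dual}, $\chi_\ell(h)$ is a product of two eigenvalues of $h$. For the second, apply \eqref{weil} to a $\Gamma_\ell$-orbit on which $s_{\sigma,\ell}=s^+$. This orbit is balanced because $\ell\in P$.

Put $a=\lceil s^+\rceil$. If $a\ge1$, the image of $G(L)$ in $(\Z/\ell^a\Z)^*$ is killed by $M$, so it has at most $2M$ elements. This gives
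\begin{equation}\label{rough}
\ell^a\le4M\Delta_\ell,
\end{equation}
which is also true for $a\le0$. We must not lose the factor $4M$ at every prime, so we distinguish three cases.

\begin{itemize}
\item If $\bar s<a$, then $\bar s\le a-\frac1{2g}$. By \eqref{rough}, $\ell^{\bar s}\le4M\ell^{-1/(2g)}\Delta_\ell$. This is at most $\Delta_\ell$ once $\ell\ge(4M)^{2g}$.
\item If $\bar s=a\le0$, then $\ell^{\bar s}\le\Delta_\ell$.
\item If $\bar s=a\ge1$, then all $s_{\sigma,\ell}$ equal $a$. The first inequality of \eqref{two} gives $\mu_{\ell^a}\subset L$, so $\ell^{\bar s}\le(1-1/\ell)^{-1}\Delta_\ell$.
\end{itemize}

Substituting in \eqref{size}, we obtain
$$\#W\le\kappa^{2g-1}\Bigl(c_1(g)\,\Delta\prod_{\ell\in P,\ \mu_\ell\subset L}(1-1/\ell)^{-1}\Bigr)^{2g}.$$
The primes in this product satisfy $\prod(\ell-1)\le\Delta$. So their number is $O(y)$, where $y=\log3\Delta$. Those exceeding $y$ contribute an absolutely bounded factor, and the others contribute at most $\Pi(y)$. The resulting bound does not depend on $n$. By \eqref{mertens} it proves assertion (3), the upper bound in (2), and the ``if'' part of (1).

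\begin{rem}
The group $\TORS_P(X(L))$ is still finite if $\Gal(L\cap K(c)/K)$ only has finite exponent. Indeed, the $\Delta_\ell$ are then bounded independently of $\ell$, and \eqref{rough} and \eqref{size} bound $\#W$.
\end{rem}

\subsection{The lower bound}
We first show that there is $C=C(X,K)$ with
\begin{equation}\label{full}
[K(X[n])\cap K(c):K]\le C\varphi(n)\qquad\text{for all }n.
\end{equation}
Fix a specialization $Y/k$. By $(*)$ it is enough to bound the index of the closed subgroup $H=\chi(G(k(Y[n])))$ of $\hat\Z^*$.

Let $R$ be the product of the primes that ramify in $k$ or lie below a place of bad reduction of $Y$. If $p\nmid nR$, an inertia group above $p$ fixes $Y[n]$, so $H$ contains the factor $\Z_p^*$.

For the other primes we use Serre's theorem on homotheties \cite[Th\'eor\`eme 3]{Wi}. It gives $e\ge1$ such that, for every $z\in\hat\Z^*$, some element of $G(k)$ acts on the torsion of $Y$ as $z^e$. The cyclotomic character of this element is $z^{2e}$. So $H$ contains $A_p^{2e}$, where $A_p=\ker(\Z_p^*\to(\Z_p/n\Z_p)^*)$. The index $[A_p:A_p^{2e}]$ is always at most $4e$, and it is $1$ if $p\mid n$ and $p\nmid2e$. Hence $[\hat\Z^*:H]\le(4e)^{\omega(2eR)}\varphi(n)$, where $\omega$ counts distinct prime factors. This proves \eqref{full}.

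Now let $D$ be large and $y=\frac12\log D$. The product $n_1$ of the Weil primes up to $y$ is at most $4^y\le D^{0.7}$. Let $\ell_0$ be the smallest Weil prime. Take $n=\ell_0^in_1$, with $i\ge0$ maximal subject to $C\varphi(n)\le D$. Then $\varphi(n)\gg D$, and
$$n=\varphi(n)\Pi(y)\gg D(\log\log D)^\theta.$$
For $L=K(X[n])$ we have $[L\cap K(c):K]\le D$ and $\#\TORS_P(X(L))\ge n^{2g}$. This completes the proof of (2).

\subsection{Primes outside $P$}
Let $\ell\notin P$, let $S$ be a $\Gamma_\ell$-orbit which is not balanced, and put $L=K_{S,\ell}$. Then $X(L)$ has infinite $\ell$-primary torsion. To finish the proof of (1), we show that $[L\cap K(c):K]$ is finite.

Suppose not. Then $\Gal(L\cap K(c)/K)$ is an infinite commutative compact $\ell$-adic Lie group, so it has a non-zero continuous homomorphism to $\Q_\ell$. On an open subgroup of $\hat\Z^*$, every continuous homomorphism to $\Q_\ell$ is a multiple of the logarithm of the $\ell$-component. Therefore $\log\chi_\ell$ factors through $\Gal(L/K)$. By Lemma \ref{hom},
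$$\log\chi_\ell=\sum_{\sigma\in S}c_\sigma\log\delta_{\sigma,\ell}$$
for some $c_\sigma\in\Qb_\ell$. By $(*)$ this also holds on $G(k)$. Evaluate it on $\rec(U_\ell)$. Lemma \ref{hecke} and the independence of the $j_\tau$ give
$$\sum_{\sigma\in S}c_\sigma n_{\tau\sigma}=1\qquad(\tau\in\Gamma).$$
Replace $\tau$ by $\tau\eta$ and average over $\eta\in\Gamma_\ell$. Since $\Gamma_\ell$ is transitive on $S$, we get
$$\Bigl(\sum_{\sigma\in S}c_\sigma\Bigr)\Bigl(\sum_{\sigma\in S}n_{\tau\sigma}\Bigr)=\#S\qquad(\tau\in\Gamma).$$
So $S$ is balanced, a contradiction. \qed

\section{Roots of unity}

\subsection{Proof of Theorem \ref{const}(1)}
Let $X$ be balanced and $\sigma\in\Sigma$. Put $d=n_\sigma$, and let $w$ now be the number of roots of unity in $\sigma(F)$. By Lemma \ref{rel}, for $\ell\nmid q_x$ the element $q_x^{-d}\delta_{\sigma,\ell}(\Fr_x)$ of $\sigma(F)$ is a root of unity. Hence $q_x^{dw}\in\Phi_{x,\sigma}$.

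So there is a least $N_\sigma\ge1$ with $q_x^{N_\sigma}\in\Phi_{x,\sigma}$ for all $x$. It divides $dw$, and
$$\varphi(N_\sigma)\le\varphi(dw)\le d\,\varphi(w)\le d\,[\sigma(F):\Q]\le g.$$
Thus $N(X)$ exists and is the least common multiple of the $N_\sigma$. If $\sigma=\bar\sigma$, then $N_\sigma=1$ by \eqref{dual}.

Let $h\in G(K)$ and $s\ge0$. Suppose that all eigenvalues $\alpha$ of $h$ on $V_{\sigma,\ell}$ satisfy $v_\ell(\alpha-1)>s$. We claim that
\begin{equation}\label{approx}
v_\ell(\chi_\ell(h)^{N_\sigma}-1)>s.
\end{equation}
For $h=\Fr_x$ this follows from the definition of $N_\sigma$. The hypothesis is an open condition on $h$ and the conclusion is a closed one, so the general case follows by density.

Suppose that $X(L)$ has infinite $\ell$-primary torsion. Apply Lemma \ref{key} to $W=X(L)[\ell^i]$ and let $i\to\infty$. For some $\sigma$ the numbers $s_{\sigma,\ell}$ are unbounded, so all eigenvalues of $G(L)$ on $V_{\sigma,\ell}$ equal $1$. By \eqref{approx}, $N_\sigma$ kills $\chi_\ell(G(L))\cong\Gal(K(\ell)/L\cap K(\ell))$.

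Suppose instead that $\ell>\kappa$ and $W=X(L)[\ell]\ne0$. Then $v_\ell(b)=0$, so some $s_{\sigma,\ell}$ is positive. By \eqref{approx} with $s=0$, the integer $N_\sigma$ kills the image of $G(L)$ in $\F_\ell^*$.

In both cases $m$ is the order of a subgroup of the multiplicative group of a field, and this subgroup is killed by $N_\sigma$. So $m\mid N_\sigma$, which proves the assertion. \qed

\subsection{Proof of Theorem \ref{const}(2)}\label{schinzel}
We use a theorem of Schinzel \cite[Theorem 2]{Sc}. Let $k_1$ be a number field, $\Phi\subset k_1^*$ a finitely generated subgroup and $\beta\in k_1^*$. If $\beta$ lies in $\Phi$ modulo all but finitely many primes, then $\beta\in\Phi$. The link between groups of Weil numbers and torsion fields appears, over finite fields, in Kowalski's work \cite{Ko}.

Let $N'$ be the least common multiple of the degrees $[K(\ell):K_{S,\ell}\cap K(\ell)]$, over all $\ell$ and all $\Gamma_\ell$-orbits $S$. This family of fields does not depend on the chosen embeddings. By (1), $N'$ divides $N(X)$. It remains to prove that $q_x^{N'}\in\Phi_{x,\sigma}$ for all $x$ and $\sigma$.

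Let $k_1$ be a number field containing $\Phi_{x,\sigma}$, and $\mathfrak l$ a prime of $k_1$ of residue characteristic $\ell\nmid q_x$. Choose $\Qb\hookrightarrow\Qb_\ell$ inducing $\mathfrak l$, and put $S=\Gamma_\ell\sigma$. Let $n$ be the order of the reduction of $\Phi_{x,\sigma}$ modulo $\mathfrak l$.

All eigenvalues of $\Fr_x^n$ on $V_{\sigma,\ell}$ reduce to $1$. By conjugation over $\Q_\ell$, the same holds on $V_{S,\ell}$. Hence $\Fr_x^{n\ell^i}$ tends to the identity on $V_{S,\ell}$ as $i\to\infty$. A limit point $h$ of this sequence in $G(K)$ therefore lies in $G(K_{S,\ell})$, and $\chi_\ell(h)\equiv q_x^n\pmod\ell$.

Since $\chi_\ell(h)^{N'}=1$, we get $(q_x^{N'})^n\equiv1\pmod{\mathfrak l}$. The multiplicative group of the residue field is cyclic, so $q_x^{N'}$ lies in the reduction of $\Phi_{x,\sigma}$. Schinzel's theorem completes the proof. \qed

\subsection{Proof of Corollary \ref{roots}}
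An infinite $\TORS(X(L))$ has either an infinite primary part or points of infinitely many prime orders. So (2) implies (1), by Theorem \ref{const}(1).

If $X$ is not balanced, (1) fails by the Main Theorem. Let $X$ be balanced with $N(X)>1$. By Subsection \ref{schinzel}, some $L=K_{S,\ell}$ does not contain $K(\ell)$. The compact $\ell$-adic Lie group $\Gal(L/K)$ has no quotient $\Z_p$ with $p\ne\ell$, so $L$ contains no $K(p)$. It also has only finitely many open subgroups of index $2$, so $L$ contains $\mu_p$ for only finitely many primes $p$. Hence $L$ contains only finitely many roots of unity, and (1) fails.

If $F$ is a product of totally real fields, then (2) holds, since all $N_\sigma=1$. Conversely, assume (2), and assume that all endomorphisms of $X$ are defined over $K$. We must show that $\sigma=\bar\sigma$ for every $\sigma$.

Fix $\ell$. Let $\mathbf G$ be the identity component of the Zariski closure of $\rho_\ell(G(K))$, viewed over $\Qb_\ell$. By Faltings' theorem over a finite extension of $K$, the group $\mathbf G$ is reductive and the $V_{\sigma,\ell}$ are its isotypic components. We view $\chi_\ell$ as the multiplier character of $\mathbf G$. By Serre's specialization theorem \cite{Se2}, we can choose $Y/k$ so that the image of $G(k)$ has Zariski closure $\mathbf G$. Two theorems over number fields then apply:
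\begin{itemize}
\item For a set of places of $k$ of density one, Frobenius generates a Zariski dense subgroup of a maximal torus of $\mathbf G$ (Serre \cite{Se2}; see \cite{LP}).
\item The weights of $\mathbf G$ on $V_\ell\otimes\Qb_\ell$ are minuscule: their values on all coroots lie in $\{0,\pm1\}$ (Pink \cite[Corollary 5.11]{Pi}).
\end{itemize}

Take such a place, not above $\ell$ and lying over a closed point $x\in\B$, and let $\mathbf T$ be the corresponding torus. As $N(X)=1$, we have $q_x=\prod\alpha_i^{a_i}$, where the $\alpha_i$ are the eigenvalues of $\Fr_x$ on $V_{\sigma,\ell}$. Absolute values give $\sum a_i=2$. The relation persists for powers of $\Fr_x$. Hence $\chi_\ell=\prod\varpi_i^{a_i}$ on $\mathbf T$, where the $\varpi_i$ are the weights of $V_{\sigma,\ell}$.

The center of $\mathbf G$ lies in $\mathbf T$ and acts on $V_{\sigma,\ell}$ by a single character $\varpi$. So $\chi_\ell=\varpi^2$ on the center, and by \eqref{dual} the center acts by $\varpi$ on $V_{\bar\sigma,\ell}$ too. The highest weights of $V_{\sigma,\ell}$ and $V_{\bar\sigma,\ell}$ are therefore congruent modulo the root lattice. A coset of the root lattice contains only one dominant minuscule weight. So the two isotypic components coincide, and $\sigma=\bar\sigma$. \qed

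\section{Example}

Here we prove Theorem \ref{const}(3). For $m=3$, an example made from a cubic twist is given in \cite[Section 4]{Z}. We combine twisting with restriction of scalars.

Let $m\ge3$. Choose an abelian variety $A$ of dimension $\varphi(m)/2$ with complex multiplication by $\Z[\mu_m]$. Let $k\subset\C$ be a number field, Galois over $\Q$ and containing $\mu_m$, over which $A$ and this action are defined. Put $K=k\cap\R$, and let $\iota\in G(K)$ be complex conjugation. Then $[k:K]=2$.

Take distinct large primes $\ell$ and $p$ that split completely in $k$. In particular $\mu_m\subset\Z_\ell^*$. The module $V_\ell(A)$ is a sum of lines, one for each embedding of $\Q(\mu_m)$. Let $\psi_0:G(k)\to\Z_\ell^*$ be the character of one of them.

The proof of Lemma \ref{hecke} applies to $A$ and $\Q(\mu_m)$, and now $n_\sigma+n_{\bar\sigma}=1$. The places of $k$ above $\ell$ correspond to the $j_\tau$, and $\iota$ exchanges those of $j_\tau$ and $j_{\iota\tau}$. So there is a place $\mathfrak l\mid\ell$ such that $\psi_0=\chi_\ell$ on inertia at $\mathfrak l$, while $\psi_0$ is unramified at $\iota\mathfrak l$.

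Fix a place $\mathfrak p\mid p$. Choose $a\in k^*$ of valuation $1$ at $\mathfrak p$ which is a unit at $\iota\mathfrak p$ and above $\ell$. Let $\eta:G(k)\to\mu_m$ be its Kummer character. Let $A'$ be the twist of $A$ by $\eta$, and put
$$X=\mathrm{Res}_{k/K}A',\qquad\dim X=\varphi(m).$$
Since $K\subset\R$, hypothesis (H) holds and $X$ is balanced. The chosen line of $V_\ell(A')$ has character $\psi=\psi_0\eta$, where $\mu_m$ is embedded in $\Z_\ell^*$ by its action on that line.

The module $V_\ell(X)$ contains the representation induced from $\psi$. Let $L$ be the field cut out by this representation. Then $X(L)$ has infinite $\ell$-primary torsion, and
$$G(L)=\{h\in G(k):\psi(h)=\psi(\iota h\iota)=1\}.$$
Let $\zeta\in\Z_\ell^*$ have order $m$. There are elements $h_1$ and $h_2$ of inertia groups at $\mathfrak p$ and $\mathfrak l$ respectively with
$$\begin{array}{lll}
\psi(h_1)=\zeta^{-1},&\psi(\iota h_1\iota)=1,&\chi_\ell(h_1)=1,\\[2pt]
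\psi(h_2)=\zeta,&\psi(\iota h_2\iota)=1,&\chi_\ell(h_2)=\zeta.
\end{array}$$
So $h_1h_2\in G(L)$ and $\chi_\ell(h_1h_2)=\zeta$.

For any $m'\mid m$, the subgroup $G(L)\cap\chi_\ell^{-1}(\mu_{m'})$ is normal in $G(K)$. Its fixed field $L'\supset L$ satisfies $[K(\ell):L'\cap K(\ell)]=m'$. This realizes the degree $m$; taking $m=4$ also realizes the degrees $1$ and $2$ on a surface. Finally, if $\varphi(m)<g$, multiply $X$ by elliptic curves over $K$ to reach dimension $g$. \qed

\section{Abelian subextensions}

If $X$ is not balanced, $L\cap K(c)$ does not control the whole torsion, and we turn to $L\cap K(ab)$. Let $\nu_\sigma$ be the non-zero function $\tau\mapsto n_{\tau\sigma}$ on $\Gamma$. For $S\subset\Sigma$ put $r(S)=\sum_{\sigma\in S}r_\sigma$, and let $\rk(S)$ be the dimension of the $\Q$-span of the $\nu_\sigma$ with $\sigma\in S$. Define
$$\gamma=\gamma(X)=\max_{\emptyset\ne S\subset\Sigma}\frac{r(S)}{\rk(S)}.$$
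Since $\nu_\sigma+\nu_{\bar\sigma}$ is a non-zero constant, $\rk(\Sigma)=1$ exactly when $X$ is balanced. So $\gamma\le2g$, with equality exactly in that case.

\begin{thm}\label{abelian}
For every $X$ and every $\varepsilon>0$ there is $C=C(X,K,\varepsilon)$ such that
$$\#\TORS(X(L))\le C\,[L\cap K(ab):K]^{\gamma+\varepsilon}$$
for all Galois extensions $L/K$. This fails if $\gamma$ is replaced by a smaller number.
\end{thm}

The definition of $\gamma$ is modelled on Ratazzi's exponent for CM varieties \cite{Ra}. For bounds in terms of the full degree $[L:K]$ see \cite{LLZ}, where the Hodge-theoretic formula for the exponent depends on the Mumford--Tate conjecture. Theorem \ref{abelian} is unconditional.

We fix $Y/k$ and the groups $U_\ell$ of Section 2.

\begin{lem}\label{index}
There is $C_1\ge1$, independent of $\ell$, with the following property. Let $B\subset\Sigma$ satisfy $\rk(B)=\#B$, and let $s_\sigma$ $(\sigma\in B)$ be positive real numbers. Then
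$$U'=\{u\in U_\ell:v_\ell(\psi_\sigma(u)-1)\ge s_\sigma\text{ for all }\sigma\in B\}$$
has index at least $C_1^{-1}\ell^{\sum s_\sigma}$ in $U_\ell$.
\end{lem}

We postpone the proof of the lemma and first deduce the theorem.

\begin{proof}[Proof of the upper bound]
We may assume that $D=[L\cap K(ab):K]$ is finite. Apply Lemma \ref{key} to $W=X(L)[n]$, with $n$ arbitrary.

The homomorphism $\delta=(\delta_{\sigma,\ell})_{\sigma,\ell}$ has commutative image, so $\delta(G(L))$ has index at most $D$ in $\delta(G(K))$. By $(*)$, $\delta\circ\rec$ maps $U$ into $\delta(G(K))$. The preimage of $\delta(G(L))$ thus has index at most $D$ in $U$. By Lemmas \ref{key} and \ref{hecke} it lies in $\prod U_\ell''$, where
$$U_\ell''=\{u\in U_\ell:v_\ell(\psi_\sigma(u)-1)\ge s_{\sigma,\ell}\text{ for all }\sigma\in\Sigma\}.$$
Hence $\prod_\ell[U_\ell:U_\ell'']\le D$.

Fix $\ell$. List the $\sigma$ with $s_{\sigma,\ell}>0$ in decreasing order of $s_{\sigma,\ell}$. Let $B$ consist of those for which $\nu_\sigma$ is not in the span of its predecessors. For $y>0$, the set $S_y=\{\sigma:s_{\sigma,\ell}\ge y\}$ then has $\rk(S_y)=\#(B\cap S_y)$. Therefore
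$$\sum_\sigma r_\sigma s_{\sigma,\ell}\le\int_0^\infty r(S_y)\,dy\le\gamma\int_0^\infty\#(B\cap S_y)\,dy=\gamma\sum_{\sigma\in B}s_{\sigma,\ell}.$$
By Lemma \ref{index}, $\ell^{\sum_\sigma r_\sigma s_{\sigma,\ell}}\le(C_1[U_\ell:U_\ell''])^\gamma$. Now \eqref{size} gives
$$\#W\le\kappa^{2g-1}\,C_1^{\gamma\,\omega(\#W)}D^\gamma.$$
Since $C_1^{\omega(t)}=t^{o(1)}$ as $t\to\infty$, we obtain $\#W\le CD^{\gamma+\varepsilon}$, independently of $n$.
\end{proof}

\begin{proof}[Proof of optimality]
Choose $S$ with $r(S)=\gamma\,\rk(S)$, and a prime $\ell$ that splits completely in $E$. Put $T=V_{S,\ell}\cap T_\ell$ and $G=\Gal(K_{S,\ell}/K)\subset\GL(T)$. Let $L_i$ be the field cut out by $T/\ell^iT$. Then $\#\TORS(X(L_i))\ge\ell^{i\,r(S)}$.

By Lemma \ref{rel} with $d=0$, the $\log\delta_{\sigma,\ell}$ with $\sigma\in S$ span a space of dimension at most $\rk(S)$. By Lemma \ref{hom}, the abelianization of $G$ is therefore the product of a finite group and $\Z_\ell^t$, with $t\le\rk(S)$. The exponent of $\Gal(L_i/K)$ divides $[L_1:K]\,\ell^{i-1}$. Hence $[L_i\cap K(ab):K]\ll\ell^{i\,\rk(S)}$. Letting $i\to\infty$ rules out every exponent smaller than $\gamma$.
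\end{proof}

\begin{proof}[Proof of Lemma \ref{index}]
There are finitely many sets $B$, so we fix one. Put $f=[k:\Q]$ and $O=O_k\otimes\Z_\ell$. Complete the vectors $(n_{\tau\sigma})_{\tau\in\Gal(k/\Q)}$, $\sigma\in B$, to the rows of a non-singular integer $f\times f$ matrix $J$, independent of $\ell$. Choose $e\ge1$, with $e\ge2$ if $\ell=2$, such that $U^1=1+\ell^eO=\exp(\ell^eO)$ lies in $U_\ell$. We take $e=1$ for almost all $\ell$.

The map $z\mapsto\exp(\ell^ez)$ identifies $O$ with $U^1$. The subgroup $U^1\cap U'$ corresponds to the lattice
$$\Lambda=\Bigl\{z\in O:v_\ell\Bigl(\sum_\tau n_{\tau\sigma}j_\tau(z)\Bigr)\ge s_\sigma-e\text{ for all }\sigma\in B\Bigr\}.$$
Let $z_1,\dots,z_f$ be a $\Z_\ell$-basis of $\Lambda$, and let $Z$ be the matrix $(j_\tau(z_i))$. Then
$$v_\ell(\det Z)=v_\ell([O:\Lambda])+\tfrac12v_\ell(\mathrm{disc}\,k).$$
The entries of $JZ$ are integral, and those in the row of $\sigma\in B$ have valuation at least $s_\sigma-e$. Taking determinants, we get
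\begin{equation}\label{lattice}
v_\ell([U^1:U^1\cap U'])\ge\sum_{\sigma\in B}(s_\sigma-e)-v_\ell(\det J)-\tfrac12v_\ell(\mathrm{disc}\,k).
\end{equation}
This proves the lemma for any finite set of primes.

We may now assume that $e=1$, $U_\ell=O^*$ and $\ell\nmid\det J\cdot\mathrm{disc}\,k$. By \eqref{lattice}, it suffices to show that the image of $U'$ in $(O/\ell O)^*$ has index $\gg\ell^{\#B}$.

The reductions of the $j_\tau$ are linear coordinates on $(O/\ell O)\otimes\overline{\F}_\ell$. In the torus where they do not vanish, the equations $\psi_\sigma=1$ $(\sigma\in B)$ define a subgroup of dimension $f-\#B$. It contains the image of $U'$, since all $s_\sigma>0$. By B\'ezout's theorem, the degree of its closure is bounded independently of $\ell$. So it contains $O(\ell^{f-\#B})$ points of $O/\ell O\cong\F_\ell^f$. Since $\#(O/\ell O)^*\ge(\ell-1)^f$, the lemma follows.
\end{proof}

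\end{document}
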